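\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Contraction of hypersurfaces to non-round points by powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huisken proved that a closed mean convex self-shrinker of the mean curvature flow is a round sphere. We show that this theorem fails for the flow by $H^\a$ for every power $\a>1$. Non-round, embedded, mean convex shrinking spheres exist in every dimension $n\ge2$ if $\a>3$, in dimensions $2\le n\le14$ if $\a=3$, and in all large dimensions if $1<\a<3$. When $\a$ is not an odd integer and $n$ is large, they can be chosen with positive scalar curvature and with $\kappa_{\min}>-e^{-n}H$. Thus the known rigidity of strictly convex shrinkers is destroyed by an exponentially small loss of convexity.

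We also construct non-round closed shrinkers for the speeds $\sigma_k^\a$ with $k<n$ and $k\a>3$. Each of these shrinkers is the smooth limiting shape of a solution which contracts to a point in hyperbolic space, and of one in the sphere.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and $c\in\{0,1,-1\}$, denote by $\R^{n+1}(c)$ the simply connected space form of curvature $c$. We study closed hypersurfaces $M_t=X(M,t)\subset\R^{n+1}(c)$ which move by
\begin{equation}\label{flow}
\frac{\partial}{\partial t}X=-F\nu,\qquad F=\sigma_k^\a .
\end{equation}
Here $\nu$ is the outward unit normal and $\sigma_k$ is the $k$th elementary symmetric function of the principal curvatures, so that $\sigma_1=H$ is the mean curvature. The speed has degree $\b=k\a$. A hypersurface $\Sigma\subset\R^{n+1}$ is a \emph{shrinker} if
\begin{equation}\label{shr}
F=\langle X,\nu\rangle .
\end{equation}
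In that case $\Theta(t)\Sigma$ solves \eqref{flow}, where $\Theta(t)=((1+\b)(T-t))^{1/(1+\b)}$.

\subsection{Background}
A central question about \eqref{flow} is whether a hypersurface becomes round as it contracts to a point. For strictly convex hypersurfaces in $\R^{n+1}$, the answer is yes for the mean curvature flow \cite{H84} and for the powers $\a>1/(n+2)$ of the Gauss curvature \cite{AGN,BCD}. Schulze and Schn\"urer \cite{Sch} treated strictly convex surfaces moving by $H^\a$ with $1\le\a\le5$. In higher dimensions, convergence for other speeds of degree greater than one was obtained under pinching conditions in \cite{AS,AM,Sch}. Recently Luo, Wei, Zhang and Zhou \cite{LWZZ} removed the pinching condition for $F=\sigma_k$.

In hyperbolic space, Andrews and Chen \cite{AC} showed that surfaces of positive scalar curvature contract to round points under the mean curvature flow and the scalar curvature flow. Hu, Li, Wei and Zhou \cite{HLWZ} extended this to several families of speeds of higher degree. Their results include $F=H^\a$ for surfaces of positive scalar curvature in $\mathbb H^3$ with $1\le\a\le4$, and for strictly convex surfaces in $\mathbb S^3$ with $1\le \a\le5$. Further results in space forms can be found in \cite{CH,LWZ}.

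These theorems are accompanied by rigidity results for \eqref{shr}. In degree one, convexity is not needed. Huisken \cite{H90} proved that a closed shrinker of the mean curvature flow with $H\ge0$ is a round sphere, and McCoy \cite{Mc} extended this to a class of convex or concave speeds of degree one. (A mean curvature flow can contract to a point without becoming round, as in \cite{AAG}, but in the mean convex case it cannot have a closed non-round limiting shape.) In higher degree, Gao, Li and Ma \cite{GLM}, building on \cite{BCD}, proved that a closed \emph{strictly convex} solution of \eqref{shr} with $k<n$ and $\b\ge1$ is a round sphere. See \cite{GLW} for more general speeds. It is natural to ask whether strict convexity can be replaced, as in Huisken's theorem, by the condition that makes the flow parabolic. To our knowledge no closed non-round example with $\b>1$ has appeared in the literature.

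\subsection{Main results}
By a \emph{shrinking sphere} we mean a smooth closed solution of \eqref{shr} with $\langle X,\nu\rangle>0$ which is a radial graph over $\mathbb S^n$. It is embedded, and $F>0$ on it. Our first theorem shows that, among the powers $\a\ge1$, Huisken's theorem holds in all dimensions only for $\a=1$.

\begin{theo}\label{T1}
Let $F=H^\a$. There is a non-round shrinking sphere in $\R^{n+1}$ in each of the following cases:
\begin{itemize}
\item[(i)] $\a>3$ and $n\ge2$;
\item[(ii)] $\a=3$ and $2\le n\le14$;
\item[(iii)] $1<\a<3$ and $n\ge n_0(\a)$.
\end{itemize}
\end{theo}

In high dimensions the examples are far from round but extremely close to convex.

\begin{theo}\label{T2}
Let $F=H^\a$, where $\a>1$ is not an odd integer, and let $m\ge1$ be an integer. For every $n\ge n_0(\a,m)$ there is an $O(n-m)\times O(m+1)$-invariant shrinking sphere in $\R^{n+1}$ with
\begin{equation}\label{almost}
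\kappa_{\min}>-e^{-n}H,\qquad \sigma_1>0,\ \dots,\ \sigma_m>0,
\end{equation}
and with $\max|X|/\min|X|\ge\frac12\,(n/2m)^{\a/(1+\a)}$.
\end{theo}

In degree greater than three there are examples of revolution, and their number grows with the degree.

\begin{theo}\label{T3}
Let $1\le k\le n-1$ and $F=\sigma_k^\a$. For every integer $j\ge1$ with $k\a>2j+1$ there is a shrinking sphere of revolution whose radius function has exactly $j$ local minima.
\end{theo}

This covers the powers $\a>3/2$ of the scalar curvature for $n\ge3$, and the $\sigma_k$-flow of \cite{LWZZ} for $4\le k\le n-1$. All our examples also arise from flows in the curved space forms.

\begin{theo}\label{T4}
Let $\Sigma$ be one of the shrinking spheres above, with radial function $\rho_0$. Let $c=\pm1$ and $o\in\R^{n+1}(c)$. For every sufficiently small $T>0$ there is a smooth solution $M_t$, $t\in[0,T)$, of \eqref{flow} in $\R^{n+1}(c)$ with the following properties. In geodesic polar coordinates about $o$, each $M_t$ is the graph of a function $u(\cdot,t)$ on $\mathbb S^n$, and
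\[
u(\cdot,t)/\Theta(t)\to\rho_0\quad\text{in }C^\infty(\mathbb S^n)\quad\text{as }t\to T .
\]
Moreover, $\sup_t\|u(\cdot,t)/\Theta(t)-\rho_0\|_{C^2}\to0$ as $T\to0$.
\end{theo}

For small $T$, the last assertion shows that $M_t$ inherits the strict inequalities \eqref{almost} from $\Sigma$. It also has positive intrinsic scalar curvature if $m\ge2$. Hence the $H^\a$ theorem of \cite{HLWZ} for positive scalar curvature is false in high dimensions for every $\a>1$ which is not an odd integer. This is so even for almost convex hypersurfaces which are known to contract to a point. In $\mathbb H^3$ and $\mathbb S^3$, for every $\a\ge3$ there are mean convex surfaces which contract to a point with a smooth non-round limiting shape.

We do not settle whether all strictly convex hypersurfaces of dimension $n\ge3$ become round for all $\a>1$. Theorem \ref{T2} shows that such a statement has almost no room to spare. We also do not determine the least possible dimension in Theorem \ref{T1}(iii).

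\subsection{Discussion on the proof}
We reduce \eqref{shr} to an equation for a plane curve and use shooting arguments. This is a standard way to construct shrinkers of the mean curvature flow \cite{An,DLN}, and it was applied to the related equation of $\lambda$-hypersurfaces in \cite{CLW}. Counting the oscillations of solutions about a reference solution is also classical, for example for the semilinear heat equation \cite{Tr}.

The mechanism behind Theorem \ref{T2} is a separation of scales which is absent when $\a=1$. We perturb the shrinking cylinder $\R^{N+1}\times\mathbb S^m$, where $N$ is large. The perturbation grows like a Gaussian beyond distance of order $\sqrt N$ from the origin, and it eventually bends the profile towards the axis. By choosing the size of the perturbation we can delay this bend as long as we like. An early bend cannot be completed, because the $N$ curvatures which it creates are too large. A late bend is completed before the profile reaches the axis. The dividing distance has order $N^{\a/(1+\a)}$, which is much larger than $\sqrt N$ exactly when $\a>1$. Between the two behaviours the profile closes up smoothly. This is carried out in \S\ref{s3}.

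In \S\ref{s4} we shoot from the tip of a hypersurface of revolution. A monotone energy keeps every profile regular up to the plane of symmetry, and it forces long profiles to approach the cylinder. Their necks can then be counted by a Hermite equation. The power $\a=3$ is resonant for this equation and is decided by the quadratic terms in \S\ref{s5}. In \S\ref{s6} we construct the flows in space forms and complete the proofs.

\section{Profile equations}\label{s2}

\subsection{Notations}
Write $\R^{n+1}=\R^{N+1}\times\R^{m+1}$, so that $n=N+m+1$. Let $z$ and $r$ be the norms of the two components. If $N=0$, we let $z$ be the signed first coordinate. An invariant hypersurface is generated by a curve in the $(z,r)$-plane. We parametrize it by arc length and write
\[
z'=\cos\theta,\qquad r'=-\sin\theta,\qquad \nu=(\sin\theta,\cos\theta).
\]
Subscripts will denote derivatives with respect to a coordinate. The principal curvatures are $\theta'$, $\lambda=\cos\theta/r$ and $\sin\theta/z$, with multiplicities $1$, $m$ and $N$. The support function satisfies
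\begin{equation}\label{supp}
s=\langle X,\nu\rangle=z\sin\theta+r\cos\theta,\qquad s'=\theta'(z\cos\theta-r\sin\theta).
\end{equation}

Any solution of $\sigma_k=\Lambda s^{1/\a}$ with a constant $\Lambda>0$ can be dilated to a solution of \eqref{shr}. We choose $\Lambda$ so that the cylinder $r=1$ is a solution. For $k=1$ the equation is then $H=ms^{1/\a}$, that is,
\begin{equation}\label{ode}
\theta'=m\Big(s^{1/\a}-\frac{\cos\theta}{r}\Big)-\frac{N\sin\theta}{z}.
\end{equation}
We put
\[
v=1-r,\qquad q=z\sin\theta,\qquad Q=8^\a,\qquad R=(N/m)^{\a/(1+\a)} .
\]

\subsection{A turning lemma}
The following lemma describes a profile which leaves the cylinder in the direction of the axis $r=0$. Its constants do not depend on $N$.

\begin{lem}\label{turn}
Let $\a>1$. There are positive constants $\eta,c_0,C_0$, depending only on $\a$, with $\eta Q\le1/4$ and $C_0\ge2Q$, such that the following holds. Suppose that at some point $z=z_0$ a solution of \eqref{ode} satisfies
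\begin{equation}\label{region}
z\ge C_0\sqrt{N+1},\qquad 0<\theta<\frac\pi2,\qquad 0<q\le Q,\qquad 0\le v\le\eta q .
\end{equation}
\begin{itemize}
\item[(a)] The solution continues to satisfy \eqref{region}, with $\theta'>0$, until $q=Q$. This happens at a point $z_1$ with
\[
z_1^2\le z_0^2+\frac2{c_0}\log\frac{Q}{q(z_0)} .
\]
\item[(b)] If $z_1\ge2R$, then $\theta'$ remains positive until $\theta=\pi/2$, and this value is reached with $r>1/2$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $c_0>0$ with $(1+q/2)^{1/\a}-1\ge2c_0q$ for $0\le q\le Q$. Set $\eta=\min\{c_0/4,1/(4Q)\}$, and choose $C_0$ with
\[
C_0>\max\{2Q,(8\pi)^\a\},\qquad C_0^2>\frac{2}{c_0\eta}.
\]

(a) Where \eqref{region} holds, we have $v\le1/4$ and $\sin\theta\le1/2$. Since $\cos\theta\ge1-\sin\theta=1-q/z$,
\[
s\ge q+1-v-\frac qz\ge1+\frac q2,\qquad \frac{\cos\theta}r\le1+2v\le1+\frac{c_0q}2,\qquad \frac{N\sin\theta}z=\frac{Nq}{z^2}\le\frac{c_0q}2 .
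\]
By \eqref{ode}, $\theta'\ge c_0q$. Therefore
\[
q_z=\sin\theta+z\theta'\ge c_0zq,\qquad v_z=\tan\theta\le\frac{2q}z<\eta q_z .
\]
So \eqref{region} persists until $q=Q$. Integrating the first inequality gives the bound on $z_1$.

(b) Beyond $z_1$, as long as $\theta'>0$, $\theta\le\pi/2$ and $r\ge1/2$, we have $s\ge q\ge Q$ and $N\le\frac m2z^{1+1/\a}$. Hence
\[
\frac{\cos\theta}r\le2\le\frac14q^{1/\a},\qquad \frac{N\sin\theta}z\le\frac m2z^{1/\a}\sin\theta\le\frac m2q^{1/\a},
\]
and so $\theta'\ge\frac14q^{1/\a}\ge2$. It follows that $dv/d\theta=\sin\theta/\theta'\le4z_1^{-1/\a}$. Thus $v$ increases by at most $2\pi z_1^{-1/\a}<1/4$ before $\theta=\pi/2$. Since $v(z_1)\le1/4$, the constraint $r\ge1/2$ is never reached.
\end{proof}

\section{Almost convex shrinkers in high dimensions}\label{s3}

In this section $\a>1$ is not an odd integer, $m$ is fixed, and $N$ is large. The letter $C$ denotes constants depending only on $\a$ and $m$. We set $Z=2C_0\sqrt N$.

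\subsection{Solutions near the cylinder}
Regard $v$ and $p=\sin\theta$ as functions of $z$. Then \eqref{ode} becomes
\begin{equation}\label{sys}
v_z=\frac p{\sqrt{1-p^2}},\qquad p_z+\frac Nzp=G(z,v,p),
\end{equation}
where
\[
G=m\Big(zp+(1-v)\sqrt{1-p^2}\Big)^{1/\a}-\frac{m\sqrt{1-p^2}}{1-v}.
\]
The linearization at $v=p=0$ is
\[
v_{zz}+\frac Nzv_z=\frac m\a\big(zv_z-(1+\a)v\big).
\]
Put $a=-(1+\a)/2$ and $(a)_j=a(a+1)\cdots(a+j-1)$. Since $a$ is not an integer, $(a)_j$ is nonzero and has a fixed sign $\varsigma\in\{\pm1\}$ for all large $j$. The linear equation has the regular solution
\[
\phi(z)=\varsigma\sum_{j\ge0}\frac{(a)_j}{j!\,\big(\frac{N+1}2\big)_j}\Big(\frac{mz^2}{2\a}\Big)^j,\qquad \phi(0)=\varsigma .
\]

\begin{lem}\label{kummer}
For large $N$ we have $\phi(Z)\ge2$ and $\eta Z\phi_z(Z)-\phi(Z)\ge2$.
\end{lem}

\begin{proof}
As $N\to\infty$, the $j$th term of $\phi(Z)$ converges to $\varsigma(a)_jt^j/j!$, where $t=4mC_0^2/\a>1$. These limits are eventually positive, and their sum diverges. The terms of $\phi(Z)$ are themselves positive beyond an index which does not depend on $N$. So $\phi(Z)\to\infty$ by Fatou's lemma. The same argument applies to $\eta Z\phi_z(Z)-\phi(Z)$, whose terms carry the additional factor $2\eta j-1$.
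\end{proof}

\begin{lem}\label{start}
There is $K=K(\a,m)>0$ such that the following holds for large $N$, with $\e_0=e^{-(K+3)N}$. For $0<\e\le\e_0$, the system \eqref{sys} has a solution on $[0,Z]$ with $v(0)=\varsigma\e$ and $p(0)=0$, which depends continuously on $\e$. It satisfies
\begin{equation}\label{small}
|v|+|p|\le e^{-3N},\qquad |\theta'|+\frac{|p|}z\le CZe^{-3N}\qquad\text{on }(0,Z].
\end{equation}
At $z=Z$ it satisfies \eqref{region} and $q\ge\e$.
\end{lem}

\begin{proof}
We solve the Volterra system
\begin{equation}\label{volt}
v(z)=\varsigma\e+\int_0^z\frac{p}{\sqrt{1-p^2}}\,d\zeta,\qquad p(z)=\int_0^z\Big(\frac\zeta z\Big)^NG(\zeta,v,p)\,d\zeta .
\end{equation}
On the set $0\le z\le Z$, $|v|+|p|\le1/(4Z)$, we have $s\ge1/2$. There the functions $G$ and $p/\sqrt{1-p^2}$ are smooth and vanish at $v=p=0$. Their first derivatives in $(v,p)$ are bounded by $CZ$, and their second derivatives by $CZ^2$. The kernel $(\zeta/z)^N$ is at most one.

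If $\e e^{CZ^2}<1/(4Z)$, Picard iteration and Gronwall's inequality give a unique solution on $[0,Z]$, continuous in $\e$, with $|v|+|p|\le\e e^{CZ^2}$. Subtracting the linearized system and using Gronwall's inequality again, we get
\[
|v-\e\phi|+|p-\e\phi_z|\le CZ^3\e^2e^{3CZ^2}.
\]
Since $Z^2=4C_0^2N$, there is $K$ such that, for large $N$ and $\e\le e^{-(K+3)N}$,
\[
|v|+|p|\le\e e^{KN}\le e^{-3N},\qquad |v-\e\phi|+|p-\e\phi_z|\le\e^2e^{KN}\le\e e^{-3N}.
\]
By Lemma \ref{kummer}, at $z=Z$ we have $v\ge\e$ and $\eta q-v\ge\e$. Also $q\le Ze^{-3N}\le Q$. This gives \eqref{region} and $q\ge\e$.

Finally, \eqref{volt} gives $|p|/z\le\sup|G|/(N+1)$, and $\theta'=p_z=G-Np/z$. Together with $|G|\le CZe^{-3N}$ this proves \eqref{small}.
\end{proof}

\subsection{Closing the profile}
By Lemmas \ref{start} and \ref{turn}, $\theta'>0$ at $z=Z$. Let $\Gamma_\e$ be the maximal arc starting at $z=Z$ on which
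\[
r>0,\qquad \theta<\frac\pi2,\qquad \theta'>0 .
\]
Along it $z$ and $\theta$ increase, $r\le1$ decreases, and $s\ge q\ge\e$. Its length is at most $1/\sin\theta(Z)$. So it ends in exactly one of three ways:
\begin{itemize}
\item[(I)] $r>0$ and $\theta=\pi/2$;
\item[(II)] $r>0$, $\theta<\pi/2$ and $\theta'=0$;
\item[(III)] $r\to0$.
\end{itemize}

\begin{lem}\label{types}
The sets of $\e\in(0,\e_0]$ of type {\rm(I)} and of type {\rm(II)} are relatively open. An arc of type {\rm(I)} or {\rm(III)} ends at a point with $z\ge R$. On an arc of type {\rm(III)}, all principal curvatures are bounded and $\theta\to\pi/2$.
\end{lem}

\begin{proof}
At the end of an arc of type (I) we have $0\le\theta'=mz^{1/\a}-N/z$, so $z\ge R$. If $z=R$, the profile would coincide with the solution $z\equiv R$, $\theta\equiv\pi/2$ by uniqueness. This is impossible. So $\theta'>0$ on the closed arc, and type (I) is open.

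At the end of an arc of type (II), differentiating \eqref{ode} and using \eqref{supp} gives
\[
\theta''=\sin\theta\cos\theta\Big(\frac N{z^2}-\frac m{r^2}\Big)<0,
\]
because $z^2>N$ and $r\le1$. So $\theta'$ changes sign transversally, and type (II) is open.

On an arc of type (III) the principal curvatures are positive and $H=ms^{1/\a}$ is bounded. Hence $\theta'$ and $\cos\theta/r$ are bounded, and $\theta\to\pi/2$. Passing to the limit in $N\sin\theta/z\le ms^{1/\a}$ gives $z\ge R$.
\end{proof}

\begin{pro}\label{closing}
For large $N$, some $\e\in(0,\e_0)$ is of type {\rm(III)}.
\end{pro}

\begin{proof}
Fix $N$ and let $\e\to0$. The solution converges to the cylinder on every bounded interval of $z$. So the point $z_1$ of Lemma \ref{turn} tends to infinity, and all small $\e$ are of type (I) by Lemma \ref{turn}(b).

For $\e=\e_0$, Lemma \ref{turn}(a) gives
\[
z_1^2\le Z^2+\frac2{c_0}\log\frac Q{\e_0}\le CN .
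\]
Beyond $z_1$ the arc has $-r_z=\tan\theta\ge Q/z_1$ and $0<r\le1$. So $z\le2z_1\le C\sqrt N$ on all of $\Gamma_{\e_0}$. Since $\a>1$, we have $C\sqrt N<R=(N/m)^{\a/(1+\a)}$ for large $N$. By Lemma \ref{types}, $\e_0$ is of type (II).

The interval $(0,\e_0]$ is connected, so it is not the union of the two disjoint nonempty open sets given by (I) and (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $N=n-m-1$ and $\e$ as in Proposition \ref{closing}. The profile is a graph over $z$ which joins the two axes and meets both orthogonally. Its principal curvatures are bounded, by \eqref{small} and Lemma \ref{types}. It therefore generates a closed embedded $C^{1,1}$ hypersurface, on which $s>0$ and $H=ms^{1/\a}$ almost everywhere. In local graph coordinates this is a uniformly elliptic quasilinear equation with smooth structure. By Schauder theory the hypersurface is smooth. Since $s>0$, it is a radial graph, and a dilation makes it a shrinking sphere.

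The remaining assertions are scale invariant. For $z\ge Z$ all principal curvatures are nonnegative, and at least $N\ge m$ of them are positive. For $z\le Z$, the estimate \eqref{small} shows that $m$ principal curvatures lie in $[1/2,2]$, while the other $N+1$ have size at most $CZe^{-3N}$. Thus \eqref{almost} holds everywhere when $N$ is large. Finally, $\min|X|\le r(0)\le2$ and $\max|X|\ge R\ge(n/2m)^{\a/(1+\a)}$.
\end{proof}

\section{Shrinkers of revolution}\label{s4}

Now let $N=0$, $m=n-1$, $1\le k\le n-1$ and $\b=k\a>1$. We have $\sigma_k=\binom{n-1}{k-1}\lambda^{k-1}(\theta'+b\lambda)$, where $b=(n-k)/k$. The normalized equation is
\begin{equation}\label{rot}
\lambda^{k-1}(\theta'+b\lambda)=b\,s^{1/\a}.
\end{equation}
For $k=1$ this is \eqref{ode}.

\subsection{A monotone energy}
Put $y=r^n\lambda^k=r^{n-k}\cos^k\theta$. Then \eqref{rot} gives
\begin{equation}\label{flux}
y'=(n-k)\,r^{n-1}r'\,s^{1/\a}.
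\end{equation}
Let $\g=1-1/\b$ and $d=n+(2k-n)/\b$, and define
\[
E(r,\theta)=\frac{y^\g}{\g(n-k)}-\frac{r^d}d\qquad\text{for }r>0,\ |\theta|<\frac\pi2 .
\]
Note that $d-(n-k)\g=k(1+1/\b)>0$. It follows that $r$ is bounded on $\{E>0\}$, and that $\{E\ge\delta\}$ is compact for every $\delta>0$. Moreover, $E$ attains its maximum $E_*$ only at $(r,\theta)=(1,0)$.

Write the profile as a graph $r(z)$, and put $\xi=-zr_z/r$. Then $s=(1+\xi)\,r\cos\theta$. Since $(r\cos\theta)^{1/\a}=r^{d-n}y^{1/\b}$, equation \eqref{flux} gives, for $z>0$,
\begin{equation}\label{energy}
E_z=-\frac{r^d}z\,\Psi(\xi)\le0,\qquad \Psi(\xi)=\xi\big((1+\xi)^{1/\a}-1\big).
\end{equation}

\begin{lem}\label{exist}
For each $L>0$ there is a solution of \eqref{rot} which closes smoothly at the tip $(z,r)=(L,0)$ and is a graph $r(z)>0$ over $[0,L)$. On this graph $s>0$, $|\theta|<\pi/2$ and $E>0$. The solution depends continuously on $L$, and all zeros of $\theta$ are simple.
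\end{lem}

\begin{proof}
Near the tip we use $\varrho=r^2$ as the variable. By \eqref{flux}, we have to solve
\[
\lambda(\varrho)^k=(n-k)\int_0^1t^{n-1}s(t^2\varrho)^{1/\a}\,dt,
\]
where
\[
s=z\sqrt{1-\varrho\lambda^2}+\varrho\lambda,\qquad z=L-\int_0^\varrho\frac{\lambda\,d\varrho}{2\sqrt{1-\varrho\lambda^2}} .
\]
Consider holomorphic functions $\lambda$ on a disc $|\varrho|<\varrho_0$ which are uniformly close to the constant $(\frac{n-k}nL^{1/\a})^{1/k}$. On these the resulting map has Lipschitz constant $O(\varrho_0)$. The contraction principle gives an analytic cap which depends continuously on $L$.

We continue the solution in the direction of decreasing $z$. At the tip $E=0$, and $\xi>0$ nearby. By \eqref{energy}, once we have left the tip, $(r,\theta)$ stays in a compact set $\{E\ge\delta\}$ for as long as $z\ge0$ and $s>0$. On this set $r\cos\theta$ and $\lambda$ are bounded below by positive constants. If $s$ is small enough, then $\sin\theta<0$ by \eqref{supp} and $\theta'<0$ by \eqref{rot}. So $s'<0$ by \eqref{supp}, which means that $s$ increases as $z$ decreases. Hence $s$ stays away from zero, and the solution extends up to and across $z=0$. Continuous dependence on $L$ follows.

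If $\theta=\theta'=0$ at some point, then \eqref{rot} gives $r=1$ there. By uniqueness the solution would be the cylinder, which has no tip.
\end{proof}

Let $J(L)$ be the number of zeros of $\theta$ in $(0,L)$.

\begin{lem}\label{count}
Let $j\ge1$, and suppose that $J(L)\ge j+1$ for all large $L$. Then there is a shrinking sphere of revolution whose radius function has exactly $j$ local minima.
\end{lem}

\begin{proof}
The zeros of $\theta$ are simple and stay away from the tip. So $J$ is constant near any $L$ with $\theta(0)\ne0$. Near any other $L$ it takes only the values $J(L)$ and $J(L)+1$. In particular $\{L:J(L)\le j\}$ is closed in $(0,\infty)$. It is bounded by assumption, and it contains the radius of the round solution, for which $J=0$.

At the largest element of this set, we must have $J=j$ and $\theta(0)=0$. Equation \eqref{rot} is invariant under $(z,\theta)\mapsto(-z,-\theta)$. Reflection in $z=0$ therefore gives a smooth closed solution with $s>0$. Its radius function has $2j+1$ nondegenerate critical points, and the outermost two are maxima.
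\end{proof}

\subsection{Long profiles}
Put $u=r-1$ and $x=\sqrt{b/\a}\,z$. The linearization of \eqref{rot} at the cylinder is the Hermite equation
\begin{equation}\label{herm}
u_{xx}-xu_x+(1+\b)u=0 .
\end{equation}

\begin{lem}\label{long}
Let $L_i\to\infty$. After passing to a subsequence, there are positive numbers $\e_i\to0$ such that $u_i/\e_i$ converges in $C^2_{\rm loc}([0,\infty))$ to a nonzero solution $u_\infty$ of \eqref{herm}. The function $w=(u_\infty)_x$ is a nonzero solution of
\begin{equation}\label{herm2}
w_{xx}-xw_x+\b w=0,
\end{equation}
and $\liminf J(L_i)$ is at least the number of zeros of $w$ in $(0,\infty)$.
\end{lem}

\begin{proof}
By \eqref{energy}, $\int_0^{L_i}r^d\Psi(\xi)\,dz/z\le E_*$. The number of disjoint dyadic intervals in $[\sqrt{L_i},L_i/2]$ tends to infinity. So there are $z_i\to\infty$, with $2z_i<L_i$, such that the integral over $[z_i,2z_i]$ tends to zero. For every $\delta>0$ we have $|\xi|\le\delta+C_\delta\Psi(\xi)$, and $r$ is uniformly bounded. Hence the total variation
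\[
d\int_{z_i}^{2z_i}r^d|\xi|\,\frac{dz}z
\]
of $r^d$ tends to zero. Along a subsequence, $\tilde r_i(\zeta)=r(z_i\zeta)$ converges uniformly on $[1,2]$ to a constant $\bar r\ge0$.

Choose $\delta_i\to0$ with $\delta_i>4\operatorname{osc}\tilde r_i$. Then $\tilde r_i-\delta_i(\zeta-\frac32)^2$ has an interior maximum. At this point $zr_z\to0$, $\theta\to0$, $s\to\bar r$ and $\theta'\ge-o(1)$. By \eqref{rot}, $\lambda$ is bounded there, so $\bar r>0$ and $\bar r^{-k}\le\bar r^{1/\a}$. An interior minimum of $\tilde r_i+\delta_i(\zeta-\frac32)^2$ gives the opposite inequality. Thus $\bar r=1$, and $E\to E_*$ at these points. By \eqref{energy} we also have $E\to E_*$ at $z=0$.

It follows that $\e_i=|u_i(0)|+|(u_i)_z(0)|$ tends to zero. It is positive because the solution is not the cylinder. The convergence of $u_i/\e_i$ now follows from differentiable dependence on the data at $z=0$. Nonzero constants do not solve \eqref{herm}, so $w\not\equiv0$. The zeros of $w$ are simple, so each one in $(0,\infty)$ gives a nearby zero of $\theta$ for large $i$.
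\end{proof}

We denote by $h_l$ the monic Hermite polynomial of degree $l$, which solves $h_{xx}-xh_x+lh=0$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\b>2j+1$, and let $w\not\equiv0$ solve \eqref{herm2}. The polynomial $h_{2j+1}$ vanishes at $0$, and its positive zeros divide $(0,\infty)$ into $j+1$ intervals. Suppose that $w$ has no zero in one such interval $I$. Then for $f\in C_c^\infty(I)$,
\[
\int_I(f_x^2-\b f^2)e^{-x^2/2}\,dx=\int_Iw^2\big((f/w)_x\big)^2e^{-x^2/2}\,dx\ge0 .
\]
By approximation the left side is also nonnegative for $f=h_{2j+1}$. But for this function it equals $(2j+1-\b)\int_If^2e^{-x^2/2}\,dx<0$.

So $w$ has at least $j+1$ positive zeros. By Lemma \ref{long}, $J(L)\ge j+1$ for all large $L$, and Lemma \ref{count} applies.
\end{proof}

\section{The third power of the mean curvature}\label{s5}

\begin{pro}\label{three}
Let $k=1$, $\a=3$ and $2\le n\le14$. Then $J(L)\ge2$ for all large $L$.
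\end{pro}

\begin{proof}
Suppose that $J(L_i)\le1$ for a sequence $L_i\to\infty$. We apply Lemma \ref{long} and drop the index $i$.

\emph{Step 1: the limit.} If $w$ is not a multiple of $h_3=x^3-3x$, then $(w/h_3)_x$ is a nonzero multiple of $e^{x^2/2}h_3^{-2}$. In that case $w/h_3$ maps each of $(0,\sqrt3)$ and $(\sqrt3,\infty)$ onto $\R$, and $w$ has two positive zeros. This is excluded. So $u_\infty$ is a multiple of $h_4=x^4-6x^2+3$.

For large $i$, the only critical point of $r$ in $(0,L)$ is therefore the one near $x=\sqrt3$. Since $r$ decreases near the tip, it decreases everywhere beyond that point. After multiplying $\e$ by a positive constant, we have $u/\e\to-h_4$.

\emph{Step 2: polynomial growth.} Fix $z_0\ge C_0$ at which $x\ge3$. For large $i$ we have $v>0$ and $\theta>0$ on $[z_0,L)$, and $v(z_0)$ and $q(z_0)$ are $O(\e)$. The profile does not reach $\theta=\pi/2$ while $r>0$. By Lemma \ref{turn} with $N=R=0$, it cannot satisfy \eqref{region} anywhere on $[z_0,L)$. By continuity, $q<v/\eta$ for as long as $v\le\eta Q$.

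In this range $\cos\theta\ge1/2$, so $zv_z\le K_0v$ with $K_0=2/\eta$. Integrating, and using Step 1 on $[0,z_0]$, we obtain
\begin{equation}\label{poly}
|u|+(1+z)|u_z|\le C\e(1+z)^{K_0}\le C\sqrt\e\qquad\text{for }0\le z\le\e^{-1/(2K_0)} .
\end{equation}

\emph{Step 3: the quadratic terms.} As a graph, the profile satisfies
\[
\frac{u_{zz}}{1+u_z^2}=m\Big(\frac1{1+u}-(1+u_z^2)^{1/3}(1+u-zu_z)^{1/3}\Big).
\]
On the interval in \eqref{poly}, Taylor expansion in the variable $x=\sqrt{m/3}\,z$ gives
\[
u_{xx}-xu_x+4u=\mathcal Q(u)+O\big(\e^3(1+x)^{3K_0}\big),
\]
where
\[
\mathcal Q(u)=3u^2+\frac13(u-xu_x)^2-\frac m3u_x^2 .
\]
Multiply by $h_4e^{-x^2/2}$ and integrate over this interval. The left side is the derivative of $e^{-x^2/2}(h_4u_x-(h_4)_xu)$. By \eqref{poly}, the boundary term at the far end is $o(\e^2)$. Dominated convergence gives
\begin{equation}\label{slope}
-3u_x(0)=\e^2\sqrt{\pi/2}\,\langle h_4\mathcal Q(h_4)\rangle+o(\e^2),
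\end{equation}
where $\langle\cdot\rangle$ is the mean with respect to the standard Gaussian measure on $\R$.

We have $(h_4)_x=4h_3$ and $h_4-x(h_4)_x=-3h_4-12h_2$. Also
\[
\langle h_4^3\rangle=1728,\qquad\langle h_4^2h_2\rangle=192,\qquad\langle h_4h_2^2\rangle=24,\qquad\langle h_4h_3^2\rangle=216 .
\]
Therefore
\[
\langle h_4\mathcal Q(h_4)\rangle=5184+10944-1152\,m=1152\,(15-n)>0 .
\]
By \eqref{slope}, $u_x(0)<0$. On the other hand, $u_x/\e\to-4h_3(1)=8$ at $x=1$. So $r$ has a second critical point, with $0<x<1$. This contradicts $J\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Case (i) is Theorem \ref{T3} with $k=j=1$. Case (ii) follows from Proposition \ref{three} and Lemma \ref{count}. Case (iii) is Theorem \ref{T2} with $m=1$.
\end{proof}

\section{Convergence in hyperbolic space and in the sphere}\label{s6}

We use the Lyapunov--Perron construction of stable manifolds; see \cite[Chapter 9]{Lu}. The ambient curvature is treated as an exponentially decaying perturbation.

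\begin{proof}[Proof of Theorem \ref{T4}]
The hypersurface $\Sigma$ is closed and connected, with $\sigma_k>0$. So its principal curvatures lie in the G\aa rding cone, and $F$ is elliptic along $\Sigma$.

Let $g_\mu=d\rho^2+\operatorname{sn}_\mu^2(\rho)\,g_{\mathbb S^n}$ be the metric of constant curvature $\mu$ in polar coordinates. Here $\operatorname{sn}_\mu(\rho)=\sin(\sqrt\mu\,\rho)/\sqrt\mu$ is an entire function of $\mu$. Set $\tau=\log(\Theta(0)/\Theta(t))$ and $u=\Theta\rho$. Rescaling lengths by $\Theta^{-1}$ changes $g_c$ into $g_\mu$, with
\[
\mu=c\,\Theta^2=\mu_0e^{-2\tau},\qquad \mu_0=c\,\Theta(0)^2 .
\]
Up to tangential diffeomorphisms, the flow \eqref{flow} becomes
\begin{equation}\label{resc}
\rho_\tau=\mathcal G(\rho,\mu):=\rho-\Big(1+\frac{|\nabla\rho|^2}{\operatorname{sn}_\mu^2(\rho)}\Big)^{1/2}F_\mu[\rho],
\end{equation}
where $\nabla$ is the gradient on $\mathbb S^n$ and $F_\mu[\rho]$ is the speed of the graph of $\rho$ in the metric $g_\mu$. Equation \eqref{shr} says that $\mathcal G(\rho_0,0)=0$.

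The linearization $\mathcal L=D_\rho\mathcal G(\rho_0,0)$ is a uniformly elliptic operator on $\mathbb S^n$ with smooth coefficients. Its spectrum is discrete, and only finitely many eigenvalues have real part greater than $-2$. Choose $\delta\in(0,2)$ such that no eigenvalue has real part $-\delta$. Let $P$ be the spectral projection for the eigenvalues with real part greater than $-\delta$. Its range is a finite dimensional space of smooth functions.

Let $\mathcal X$ and $\mathcal Y$ be the spaces of functions $f$ on $\mathbb S^n\times[0,\infty)$ for which $e^{\delta\tau}f$ has finite parabolic H\"older norm of order $5/2$ and $1/2$, respectively. Define
\[
Sf(\tau)=\int_0^\tau e^{(\tau-\omega)\mathcal L}(1-P)f(\omega)\,d\omega-\int_\tau^\infty e^{(\tau-\omega)\mathcal L}Pf(\omega)\,d\omega .
\]
By the choice of $\delta$, this operator is bounded in the weighted supremum norm. We have $(\partial_\tau-\mathcal L)Sf=f$, and $Sf(0)$ lies in the range of $P$. The Schauder estimates then show that $S:\mathcal Y\to\mathcal X$ is bounded.

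Since $\delta<2$, the map
\[
\mathcal N(\psi,\mu_0)=\mathcal G(\rho_0+\psi,\mu_0e^{-2\tau})-\mathcal L\psi
\]
is $C^1$ from a neighbourhood of the origin in $\mathcal X\times\R$ to $\mathcal Y$. Both $\mathcal N$ and $D_\psi\mathcal N$ vanish at the origin. By the implicit function theorem, for small $|\mu_0|$ the equation $\psi=S\mathcal N(\psi,\mu_0)$ has a solution with $\|\psi\|_{\mathcal X}\le C|\mu_0|$.

Thus $\rho=\rho_0+\psi$ solves \eqref{resc}, with smooth initial data. The equation is uniformly parabolic along this solution, so Schauder theory gives bounds on all derivatives, uniformly in $\tau$. Interpolating these with the decay of $\psi$, we find that $\rho\to\rho_0$ exponentially in every $C^l(\mathbb S^n)$. Since $\mu_0\to0$ as $T\to0$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Alessandroni and C. Sinestrari, \emph{Evolution of hypersurfaces by powers of the scalar curvature}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 541--571.

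\bibitem{AAG} S. Altschuler, S. Angenent and Y. Giga, \emph{Mean curvature flow through singularities for surfaces of rotation}, J. Geom. Anal. \textbf{5} (1995), 293--358.

\bibitem{AC} B. Andrews and X. Chen, \emph{Curvature flow in hyperbolic spaces}, J. Reine Angew. Math. \textbf{729} (2017), 29--49.

\bibitem{AGN} B. Andrews, P. Guan and L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. \textbf{299} (2016), 174--201.

\bibitem{AM} B. Andrews and J. McCoy, \emph{Convex hypersurfaces with pinched principal curvatures and flow of convex hypersurfaces by high powers of curvature}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3427--3447.

\bibitem{An} S. Angenent, \emph{Shrinking doughnuts}, in: Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, 1992, 21--38.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

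\bibitem{CH} M. Chen and J. Huang, \emph{Flow by powers of the Gauss curvature in space forms}, Adv. Math. \textbf{405} (2022).

\bibitem{CLW} Q.-M. Cheng, J. Lai and G. Wei, \emph{Examples of compact embedded convex $\lambda$-hypersurfaces}, J. Funct. Anal. \textbf{286} (2024).

\bibitem{DLN} G. Drugan, H. Lee and X. H. Nguyen, \emph{A survey of closed self-shrinkers with symmetry}, Results Math. \textbf{73} (2018).

\bibitem{GLM} S. Gao, H. Li and H. Ma, \emph{Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow}, NoDEA Nonlinear Differential Equations Appl. \textbf{25} (2018); arXiv:1701.02642.

\bibitem{GLW} S. Gao, H. Li and X. Wang, \emph{Self-similar solutions to fully nonlinear curvature flows by high powers of curvature}, arXiv:2011.04200.

\bibitem{HLWZ} Y. Hu, H. Li, Y. Wei and T. Zhou, \emph{Contraction of surfaces in hyperbolic space and in sphere}, arXiv:1904.00572.

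\bibitem{H84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{H90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{Lu} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{LWZZ} T. Luo, Y. Wei, R. Zhang and R. Zhou, \emph{Entropy and round-point convergence for the $\sigma_k$-curvature flow}, arXiv:2611.03249.

\bibitem{LWZ} T. Luo, Y. Wei and R. Zhou, \emph{Contraction of hypersurfaces with positive sectional curvature in hyperbolic space}, arXiv:2604.25513.

\bibitem{Mc} J. McCoy, \emph{Self-similar solutions of fully nonlinear curvature flows}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{10} (2011), 317--333.

\bibitem{Sch} F. Schulze, \emph{Convexity estimates for flows by powers of the mean curvature}, with an appendix by F. Schulze and O. C. Schn\"urer, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 261--277.

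\bibitem{Tr} W. C. Troy, \emph{The existence of bounded solutions of a semilinear heat equation}, SIAM J. Math. Anal. \textbf{18} (1987), 332--336.

\end{thebibliography}

\end{document}
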